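\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\title[Sound speed and sources of arbitrary shape]{Recovering the sound speed together with sources of arbitrary shape in thermo- and photo-acoustic tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the joint recovery of the sound speed and the source in thermoacoustic and photoacoustic tomography, with no structural assumption on the source. We prove that the problem with one measurement, linearized at the constant speed, has at most one solution for every source of nonzero integral. For this background, that answers a question left open by Stefanov and Uhlmann. We then derive a quadratic identity which gives global uniqueness against \emph{all} bounded measurable speeds. For instance, a homogeneous body is determined by any two unknown sources with different centres of mass, and in the plane one off-centre source is enough. With two sources the constant speed is H\"older stable, although the linearized problem is not.
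\end{abstract}

\maketitle

\section{Introduction}

In thermoacoustic tomography (TAT) and photoacoustic tomography (PAT), a short electromagnetic pulse deposits energy in a body, and the resulting pressure wave is recorded on a surrounding surface. The image is the initial pressure. Computing it requires the sound speed, which is rarely known accurately, so one would like to obtain both from the same record.

The model is as follows. Let $d\in\{2,3\}$, and let $\Omega\subset\R^d$ be a bounded Lipschitz domain with connected exterior. A \emph{configuration} $(f,c)$ consists of a real source $f\in L^2(\R^d)$ and a measurable speed $c$, bounded above and below by positive constants, with $f=0$ and $c=1$ outside $\Omega$. The pressure solves
\begin{equation}\label{eq:wave}
\begin{cases}
c^{-2}(x)\,\partial_t^2u-\Delta u=0 & \text{in }\R^d\times\R_+,\\
u(\cdot,0)=f,\quad \partial_tu(\cdot,0)=0 & \text{in }\R^d,
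\end{cases}
\end{equation}
and the measurement is
\[
\Lambda_{f,c}=u|_{\partial\Omega\times\R_+}.
\]
When $f$ is only in $L^2$, we identify $\Lambda_{f,c}$ with the trace of the second primitive $\int_0^t(t-t')u(\cdot,t')\,dt'\in H^2(\R^d)$. No non-trapping or energy decay condition is imposed.

The recovery of $f$ for known $c$, and of $c$ for known $f$, is treated in \cite{SU1} and \cite{SU2}. For the joint problem, Finch and Hickmann \cite{FH} found a link with transmission eigenvalues and applied it to radial speeds. Liu and Uhlmann \cite{LU} introduced a low-frequency method. They proved uniqueness among speeds that are constant in $\Omega$ and nonnegative sources that are independent of one variable. Their method was extended to speeds for which the difference of the coefficients $c^{-2}$ is harmonic \cite{KM}, to speeds satisfying monotonicity conditions \cite{KU}, and to classes of piecewise constant speeds \cite{KL}. Other results require a relation between the two unknowns \cite{Ac,M1}, or locate sparse sources without finding the speed \cite{M2}.

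Two basic questions are not answered by these works. The first concerns weak variations of the speed, which is the usual situation in soft tissue. Stefanov and Uhlmann \cite{SU3} proved that the linearized problem is unstable in every Sobolev scale, and they noted in \cite[Section 4]{SU3} that its injectivity was unknown. Uniqueness in the Born approximation has been obtained from a continuum of sectional illuminations \cite{BESS,KS}. The second question concerns the competitor. In the works above, the speed is determined only within a restricted class. They do not exclude, for example, that a rough and oscillating medium reproduces the data of a homogeneous one.

We answer the first question at the constant speed, for one measurement and every source of nonzero integral. This includes every nonnegative source $f\neq0$. The proof uses all orders of the low-frequency expansion, which turn out to form a triangular system for the moments of the speed perturbation. For the second question we obtain global uniqueness theorems in which the competing speed and sources have no structure at all. They rest on a positive definite quadratic term in the expansion. We do not settle the nonlinear problem with one measurement for two arbitrary speeds.

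The low-frequency approach is due to \cite{LU,KM}. The complete expansion, and the fact that half of its coefficients satisfy a recursion free of the source, appear in \cite{KU}. Our quadratic identity is similar in spirit to the energy identities for the conductivity equation in \cite{KSS}. The results are stated in Section 2 and proved in Section 3.

\section{Statement of the main results}

The \emph{mass} of a configuration and, when it is nonzero, the \emph{centre of mass} are
\[
M=\int c^{-2}f\,dx,\qquad b=\frac1M\int x\,c^{-2}f\,dx .
\]
Like all harmonic moments of $c^{-2}f$, they can be read from the data (cf.\ \cite{LU}). We give $H^{-1}(\Omega)$ the norm dual to $\|\nabla\cdot\|_{L^2}$ on $H_0^1(\Omega)$.

Consider the sources $f+\epsilon\dot f$ and the speeds given by $c^{-2}=1+\epsilon\dot q$, where $\dot f\in L^2(\Omega)$ and $\dot q\in L^\infty(\Omega)$. Differentiating \eqref{eq:wave} at $\epsilon=0$ gives
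\begin{equation}\label{eq:lin}
(\partial_t^2-\Delta)\dot u=-\dot q\,\partial_t^2u,\qquad \dot u(\cdot,0)=\dot f,\quad \partial_t\dot u(\cdot,0)=0,
\end{equation}
where $u$ is the wave of $(f,1)$. The linearized measurement is $\dot\Lambda_f(\dot f,\dot q)=\dot u|_{\partial\Omega\times\R_+}$, again understood through its second primitive.

\begin{thm}\label{thm:lin}
Let $f\in L^2(\Omega)$ satisfy $\int f\,dx\neq0$. If $\dot\Lambda_f(\dot f,\dot q)=0$, then $\dot f=0$ and $\dot q=0$. When $d=3$, it suffices that $\dot\Lambda_f(\dot f,\dot q)$ vanish for $0<t<T$ with some $T>2\operatorname{diam}\Omega$.
\end{thm}

This has the following consequence for the nonlinear problem.

\begin{thm}\label{thm:loc}
Let $f_0\in L^2(\Omega)$ satisfy $\int f_0\,dx\ne0$, and let $C_0>0$. There is $\epsilon>0$ with the following property. Suppose that $(f,c)$ and $(\wt f,\wt c)$ have the same measurement, that
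\[
\|f-f_0\|_{L^2}+\|c^{-2}-1\|_{L^\infty}+\|\wt c^{\,-2}-1\|_{L^\infty}\le\epsilon,
\]
and that
\begin{equation}\label{eq:freq}
\|\wt c^{\,-2}-c^{-2}\|_{L^2}\le C_0\|\wt c^{\,-2}-c^{-2}\|_{H^{-1}(\Omega)}.
\end{equation}
Then $\wt c=c$ and $\wt f=f$.
\end{thm}

\begin{rem}
For a suitable $C_0$, condition \eqref{eq:freq} holds on any given finite-dimensional subspace of $L^\infty(\Omega)$. Thus every linear parametrization of $c^{-2}$ by finitely many parameters is identifiable near the constant speed, while $\wt f$ is left completely free.
\end{rem}

The remaining results are global. We begin with one measurement.

\begin{thm}\label{thm:one}
Let $(f,c)$ have mass $M\neq0$ and centre of mass $b$, and let $\Lambda_{\wt f,\wt c}=\Lambda_{f,c}$. Then $\wt c=c$ and $\wt f=f$ in each of the following cases.
\begin{enumerate}
\item[i)] $d=2$, $c^{-2}$ is harmonic in $\Omega$, and $\int(x-b)(c^{-2}-1)\,dx\neq0$.
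\item[ii)] $c\equiv1$, and $\wt c=1$ outside a compact set $\Sigma\subset\overline\Omega$ with connected complement, on which $Q(x-b)>0$ for some harmonic quadratic form $Q$.
\end{enumerate}
\end{thm}

\begin{rem}
If $c$ is a constant different from $1$ in $\Omega$, the condition in i) only says that $b$ is not the centroid of $\Omega$. The choice $Q(x)=d\,x_1^2-|x|^2$ shows that ii) applies when $\Sigma$ lies in an open circular cone with vertex $b$ and half-angle $\arccos(1/\sqrt d)$.
\end{rem}

Next we allow several unknown sources $f_1,\dots,f_L$ in the same medium, as in the numerical work \cite{Su}. Let $\mathcal H_j$ be the space of harmonic polynomials of degree at most $j$. For $N\ge1$, we say that the sources have \emph{order $N$} if the functionals
\[
h\longmapsto\int c^{-2}f_i\,h\,dx,\qquad 1\le i\le L,
\]
have rank $\dim\mathcal H_{N-1}$ on $\mathcal H_{N-1}$ and strictly larger rank on $\mathcal H_N$. Two sources with nonzero masses and different centres of mass have order $1$. In $\R^3$, a generic family of $N^2+1$ sources has order $N$.

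\begin{thm}\label{thm:many}
Let the sources of $(f_i,c)$, $1\le i\le L$, have order $N$. Let $(\wt f_i,\wt c)$ be arbitrary configurations with $\Lambda_{\wt f_i,\wt c}=\Lambda_{f_i,c}$ for all $i$. Then
\begin{equation}\label{eq:best}
\|\wt c^{\,-2}-c^{-2}\|_{H^{-1}(\Omega)}\le 2\inf\big\{\|c^{-2}-p\|_{H^{-1}(\Omega)}:\ p\in L^2(\Omega),\ \Delta^Np=0\big\}.
\end{equation}
In particular, if $\Delta^N(c^{-2})=0$ in $\Omega$, then $\wt c=c$ and $\wt f_i=f_i$ for all $i$.
\end{thm}

\begin{rem}
With $N=1$, two sources determine a speed that is constant in $\Omega$ among all bounded measurable speeds. Finitely many sources do the same whenever $c^{-2}$ is a polynomial in $\Omega$. For an arbitrary $c$, the right-hand side of \eqref{eq:best} tends to zero as $N\to\infty$.
\end{rem}

\begin{thm}\label{thm:stab}
Let $d=3$. Let $(f_i,1)$, $i=1,2$, have nonzero masses and different centres of mass, with $f_i\in H^1(\R^3)$. For every $C_0>0$ and $0<\theta<1/2$ there is $C>0$ such that
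\[
\|\wt c^{\,-2}-1\|_{H^{-1}(\Omega)}\le C\delta^\theta,\qquad
\delta=\max_{i=1,2}\ \sup_{t>0}\big\|(\Lambda_{\wt f_i,\wt c}-\Lambda_{f_i,1})(\cdot,t)\big\|_{H^{1/2}(\partial\Omega)},
\]
for all configurations $(\wt f_i,\wt c)$ with $\wt f_i\in H^1(\R^3)$, $\|\wt f_i\|_{L^2}\le C_0$ and $\|\wt c^{\,-2}\|_{L^\infty}\le C_0$.
\end{thm}

\begin{rem}
For a smooth source, the linearized problem has no conditional H\"older estimate \cite[Remark 1]{SU3}. The speed perturbations used there do not depend on the source, so the same is true for two smooth sources. Theorem \ref{thm:stab} shows that this instability does not pass to the nonlinear problem at the constant speed.
\end{rem}

\section{Proofs}

Throughout, we write
\[
n=c^{-2},\qquad q=n-1,\qquad F=nf,\qquad m=\wt n-n .
\]
Fix an open ball $B\supset\overline\Omega$ and put $D=B\setminus\overline\Omega$. The operator $A=-c^2\Delta$ with domain $H^2(\R^d)$ is self-adjoint and nonnegative in $L^2(n\,dx)$, and $u=\cos(t\sqrt A)f$. For $\tau>0$ and $s=\tau^2$, set
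\[
U=\frac1\tau\int_0^\infty e^{-\tau t}u(\cdot,t)\,dt=(A+s)^{-1}f .
\]
Then
\begin{equation}\label{eq:U}
(s-\Delta)U=F-sqU\quad\text{in }\R^d.
\end{equation}
The first lemma is known (cf.\ \cite{KU}). We include its short proof.

\begin{lem}\label{lem:ext}
If $\Lambda_{\wt f,\wt c}=\Lambda_{f,c}$, then $\wt U=U$ outside $\Omega$ for all $\tau>0$. If also $\wt c=c$, then $\wt f=f$.
\end{lem}

\begin{proof}
In the exterior of $\Omega$, the function $\wt U-U$ belongs to $H^1$, is annihilated by $s-\Delta$, and has zero trace. Hence it vanishes there.

Let $\wt c=c$, and let $Y$ be the closed span of the functions $(A+s)^{-1}(\wt f-f)$, $s>0$. It contains $\wt f-f$ and is invariant under $(A+1)^{-1}$, and its elements are supported in $\overline\Omega$. By Rellich's theorem, $(A+1)^{-1}$ is compact on $Y$. So if $Y\ne\{0\}$, there is a nonzero compactly supported $\phi\in H^2$ with $\Delta\phi+\lambda n\phi=0$ for some $\lambda$. This contradicts unique continuation for the inequality $|\Delta\phi|\le C|\phi|$ (see \cite[Section 17.2]{H}).
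\end{proof}

We now separate the part of $U$ that solves the homogeneous equation. The decaying fundamental solution of $s-\Delta$ is $e^{-\tau|x|}/(4\pi|x|)$ for $d=3$ and $K_0(\tau|x|)/(2\pi)$ for $d=2$. In both cases it equals $E_s+\mu J_s$, where
\[
\mu=-\frac{\tau}{4\pi}\quad(d=3),\qquad \mu=-\frac{\log\tau}{2\pi}\quad(d=2),
\]
\[
J_s(x)=\sum_{j\ge0}\kappa_js^j|x|^{2j},\qquad \kappa_j=\prod_{i=1}^j\frac1{2i(2i+d-2)},
\]
and $E_s$ is a fundamental solution that is entire in $s$. We use the same letters for the convolution operators from $L^2(\Omega)$ to $H^2(B)$. They are entire in $s$ and satisfy $(s-\Delta)E_s=I$ and $(s-\Delta)J_s=0$.

For small $|s|$, let $R_s=(I+sE_sq)^{-1}$ on $H^2(B)$. If $g(s)$ is holomorphic near $0$ with values in $L^2(\Omega)$, then $v=R_sJ_sg=\sum_js^jv_j$ solves $\Delta v=snv$ in $B$. That is,
\begin{equation}\label{eq:rec}
\Delta v_0=0,\qquad \Delta v_{j+1}=nv_j\quad (j\geq 0).
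\end{equation}
The first two coefficients are
\begin{equation}\label{eq:v01}
v_0=\int g(0)\,dy,\qquad v_1=\frac1{2d}\int|x-y|^2g(0)(y)\,dy-v_0E_0q+\mathrm{const}.
\end{equation}

\begin{lem}\label{lem:exp}
To each configuration one can associate a function $g(s)$ as above, with $g(0)=F$, such that the restriction of $v=R_sJ_sg$ to $D$ is determined by $\Lambda_{f,c}$. If $d=2$, the same is true of $v'=R_sJ_s(qv)$. The coefficients $v_j\in H^2(B)$ depend continuously on $(q,F)\in L^\infty\times L^2$, and $v=J_sf$ when $q=0$.
\end{lem}

\begin{proof}
Put $V=R_sE_sF$, $v^\flat=R_sJ_s(F-sqV)$ and $\mathcal K=R_sJ_sq$. By \eqref{eq:U}, we have $U=(E_s+\mu J_s)(F-sqU)$. Hence $U-V=\mu v^\flat-\mu s\mathcal K(U-V)$. Since $\mu s\to0$ as $\tau\to0$, for small $\tau$ we obtain
\begin{equation}\label{eq:series}
U=V+\sum_{i\ge0}\mu^{i+1}(-s\mathcal K)^iv^\flat\quad\text{in }H^2(B).
\end{equation}
By Lemma \ref{lem:ext}, the data determine $U|_D$.

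If $d=3$, then \eqref{eq:series} extends $U$ holomorphically to a neighbourhood of $\tau=0$. Its odd part in $\tau$ is $\mu v$, where $v=(I-\mu^2s^2\mathcal K^2)^{-1}v^\flat$. Thus $v|_D$ is determined. We take $g=F-sqV+\mu^2s^2q\mathcal Kv$, which is holomorphic in $s$ because $\mu^2=s/(16\pi^2)$.

If $d=2$, then \eqref{eq:series} is an expansion in the functions $s^j\mu^i$ with $0\le i\le j+1$. These form an asymptotic scale as $\tau\to0$, so $U|_D$ determines each coefficient on $D$. The terms with $i=1$ give $v=v^\flat$, and those with $i=2$ give $-s\mathcal Kv=-sv'$. Here $g=F-sqV$.

The last two assertions are clear from these formulas.
\end{proof}

A \emph{matched pair} consists of two formal power series $v=\sum s^jv_j$ and $\wt v=\sum s^j\wt v_j$ with coefficients in $H^2(B)$, which satisfy \eqref{eq:rec} with $n$ and $\wt n$ respectively and agree on $D$. By Lemma \ref{lem:exp}, equal measurements produce a matched pair with $v_0=M$.

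For a matched pair, the differences $z_j=\wt v_j-v_j$, extended by zero, lie in $H^2(\R^d)$ and are supported in $\overline\Omega$. A compactly supported harmonic function is zero, so
\begin{equation}\label{eq:z}
z_0=0,\qquad \Delta z_{j+1}=\wt nz_j+mv_j\quad (j\geq 0).
\end{equation}
Matched pairs may be added and multiplied by scalar power series. If $v$ is divisible by $s^j$, then so is $\wt v$ by \eqref{eq:z}, and the quotients again form a matched pair.

The next lemma is the key to the linearized problem.

\begin{lem}\label{lem:tri}
Let $f\in L^2(\Omega)$ satisfy $M=\int f\,dx\neq0$, and let
\[
p_j(x)=\kappa_j\int|x-y|^{2j}f(y)\,dy
\]
be the coefficients of $J_sf$. Suppose that $\varphi\in L^2(\Omega)$, and that there are compactly supported $\zeta_j\in H^2(\R^d)$ with
\begin{equation}\label{eq:zeta}
\zeta_0=0,\qquad\Delta\zeta_{j+1}=\zeta_j+\varphi p_j\quad(j\ge0).
\end{equation}
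Then $\varphi=0$.
\end{lem}

\begin{proof}
For a polynomial $\psi$, define the polynomial
\[
\mathcal T\psi=\sum_{j\ge0}p_j\,\Delta^j\psi .
\]
The sum is finite. By \eqref{eq:zeta} and integration by parts,
\begin{equation}\label{eq:tel}
\int\varphi\,\mathcal T\psi\,dx=\sum_{j\ge0}\Big(\int\zeta_{j+1}\Delta^{j+1}\psi\,dx-\int\zeta_j\Delta^j\psi\,dx\Big)=0 .
\end{equation}

We claim that every polynomial is of the form $\mathcal T\psi$. Since $p_j-M\kappa_j|x|^{2j}$ has degree less than $2j$, the operator $\mathcal T$ differs from
\[
\mathcal T_0=M\sum_{j\ge0}\kappa_j|x|^{2j}\Delta^j
\]
by an operator that strictly lowers the degree. The polynomials have a basis consisting of products $|x|^{2a}H$, with $H$ harmonic and homogeneous of some degree $\alpha$. From $\Delta(|x|^{2a}H)=2a(2a+2\alpha+d-2)|x|^{2a-2}H$ we see that $|x|^{2a}H$ is an eigenvector of $\mathcal T_0$, with eigenvalue
\[
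M\sum_{j=0}^a\kappa_j\prod_{i=0}^{j-1}2(a-i)\big(2(a-i)+2\alpha+d-2\big).
\]
Every term of the sum is positive, so the eigenvalue is nonzero. On the polynomials of degree at most $k$, the operator $\mathcal T$ is therefore triangular with nonzero diagonal, for every $k$. This proves the claim.

By \eqref{eq:tel}, all moments of $\varphi$ vanish. Since $\Omega$ is bounded, $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Put $\dot F=\dot f+\dot qf$. By \eqref{eq:lin}, the second primitive $y$ of $\dot u$ is the finite energy solution of
\[
(\partial_t^2-\Delta)y=\dot F-\dot qu,\qquad y(\cdot,0)=\partial_ty(\cdot,0)=0.
\]

We first dispose of the finite observation time. Let $d=3$ and $\rho=\operatorname{diam}\Omega$. By Huygens' principle, $u=0$ in $\Omega$ for $t>\rho$. Extend $y$ by zero to $t<0$. Then $(\partial_t^2-\Delta)\partial_t^2y$ is supported in $\overline\Omega\times[0,\rho]$. A second use of Huygens' principle shows that $y|_{\partial\Omega}$ is affine in $t$ for $t>2\rho$. So if this trace vanishes up to a time $T>2\rho$, it vanishes for all times.

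Now let $d\in\{2,3\}$ and $y|_{\partial\Omega\times\R_+}=0$. The function $\dot U=\tau\int_0^\infty e^{-\tau t}y\,dt$ solves
\[
(s-\Delta)\dot U=\dot F-s\dot q\,(E_s+\mu J_s)f .
\]
As in Lemma \ref{lem:ext}, it vanishes outside $\Omega$. In $B$ we have
\[
\dot U=E_s(\dot F-s\dot qE_sf)+\mu\,\zeta(s)-\mu^2sJ_s(\dot qJ_sf),
\]
where
\[
\zeta(s)=J_s(\dot F-s\dot qE_sf)-sE_s(\dot qJ_sf).
\]
Taking the odd part in $\tau$ if $d=3$, or the coefficient of $\mu$ if $d=2$, we find that $\zeta(s)=0$ on $D$. Moreover $(\Delta-s)\zeta=s\dot qJ_sf$. Hence the Taylor coefficients of $\zeta$, extended by zero, satisfy \eqref{eq:zeta} with $\varphi=\dot q$. Lemma \ref{lem:tri} gives $\dot q=0$. Then $\dot u$ is the wave of $(\dot f,1)$, and Lemma \ref{lem:ext} gives $\dot f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Suppose the theorem is false. Then there is a counterexample for each $\epsilon=1/k$, and we mark its quantities by a superscript $k$. By Lemma \ref{lem:ext}, $m^k\neq0$. Set
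\[
\varphi^k=m^k/\|m^k\|_{L^2},\qquad \zeta_j^k=z_j^k/\|m^k\|_{L^2},
\]
where the $z_j^k$ come from the matched pair of Lemma \ref{lem:exp}. Along a subsequence, $\varphi^k\to\varphi$ weakly in $L^2(\Omega)$, hence strongly in $H^{-1}(\Omega)$. By \eqref{eq:freq}, $\varphi\neq0$.

Let $p_j$ be the coefficients of $J_sf_0$. By Lemma \ref{lem:exp}, $v_j^k\to p_j$ in $H^2(B)$, and so uniformly. For functions supported in $\overline\Omega$ we have $\|\zeta\|_{H^2}\le C\|\Delta\zeta\|_{L^2}$. Thus \eqref{eq:z} shows, by induction on $j$, that each sequence $(\zeta_j^k)_k$ is bounded in $H^2$. Along a diagonal subsequence they converge weakly, and the limits satisfy \eqref{eq:zeta}. Lemma \ref{lem:tri} yields $\varphi=0$, a contradiction.
\end{proof}

The global results follow from the next identity.

\begin{lem}\label{lem:quad}
Let $(v,\wt v)$ be a matched pair with $v_0=1$, and put $w=z_1$. Let $\Sigma\subset\overline\Omega$ be a compact set with connected complement, outside which $m=0$. Then $\Delta w=m$, the support of $w$ lies in $\Sigma$, and
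\begin{equation}\label{eq:quad}
\int h\,|\nabla w|^2\,dx=2\int w\,(nh+\nabla v_1\cdot\nabla h)\,dx
\end{equation}
for every $h$ that is harmonic near $\Sigma$.
\end{lem}

\begin{proof}
By \eqref{eq:z}, $\Delta w=m$ and
\[
\Delta z_2=nw+w\Delta w+v_1\Delta w .
\]
First $w$, and then $z_2$, is harmonic in the connected set $\R^d\setminus\Sigma$ and zero near infinity. So both are supported in $\Sigma$, and in particular $\int h\Delta z_2\,dx=0$. Integrating by parts, with $\Delta h=0$ and $\Delta v_1=n$, we get
\[
\int hw\Delta w\,dx=-\int h|\nabla w|^2\,dx,\qquad
\int hv_1\Delta w\,dx=\int w\,(nh+2\nabla v_1\cdot\nabla h)\,dx .
\]
Adding $\int hnw\,dx$ to these two quantities gives zero, which is \eqref{eq:quad}.
\end{proof}

\begin{lem}\label{lem:best}
Let $N\ge1$. Suppose that for each $j=0,\dots,N$ there is a matched pair whose coefficient $v_0$ is a nonzero harmonic polynomial $P_j$ of degree exactly $j$. Then \eqref{eq:best} holds.
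\end{lem}

\begin{proof}
For the $j$th pair, \eqref{eq:z} gives $\Delta z_1=mP_j$. Hence
\begin{equation}\label{eq:orth}
\int mP_jh\,dx=0\quad\text{for every harmonic polynomial }h.
\end{equation}
Let $P_j^\circ$ be the homogeneous part of $P_j$ of degree $j$. For harmonic $a$ and $h$ one has $\Delta(ah)=2\nabla a\cdot\nabla h$. Iterating this gives
\begin{equation}\label{eq:iter}
\Delta^j(P_jh)=2^jj!\,P_j^\circ(\partial)h .
\end{equation}

The operator $P_j^\circ(\partial)$ maps the homogeneous harmonic polynomials of degree $\alpha+j$ onto those of degree $\alpha$. To see this, use the Fischer inner product $\langle p,p'\rangle=(p(\partial)p')(0)$, for which the orthogonal complement of the harmonic polynomials consists of the multiples of $|x|^2$. If a homogeneous harmonic $H$ of degree $\alpha$ is orthogonal to the range, then $|x|^2$ divides $P_j^\circ H$. But $|x|^2$ is prime in $\R[x]$ and divides no nonzero harmonic polynomial. So $H=0$.

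Let $\mathcal P_j$ be the space of polynomials annihilated by $\Delta^j$, so that $\mathcal P_0=\{0\}$. Given $p\in\mathcal P_{j+1}$ with $j\le N$, the preceding paragraph and \eqref{eq:iter} provide a harmonic polynomial $h$ with $p-P_jh\in\mathcal P_j$. By \eqref{eq:orth} and induction, $m$ is orthogonal to $\mathcal P_{N+1}$ in $L^2(\Omega)$.

Normalize $P_0=1$, and take $w$ from Lemma \ref{lem:quad} with $\Sigma=\overline\Omega$. Since $\Delta w=m$ and $\Delta\mathcal P_{N+1}=\mathcal P_N$, the function $w$ is orthogonal to $\mathcal P_N$. We extend this to all $p\in L^2(\Omega)$ with $\Delta^Np=0$. Let $\Gamma$ be the standard fundamental solution of $\Delta^N$, and put $W=\Gamma*w\in H^{2N}_{loc}$. For large $|x|$, the Taylor series of $y\mapsto\Gamma(x-y)$ converges uniformly on $\overline\Omega$, and its homogeneous terms lie in $\mathcal P_N$. So $W=0$ near infinity, and by analyticity $W=0$ outside $\overline\Omega$. As $\Omega$ is Lipschitz, $W\in H_0^{2N}(\Omega)$ \cite[Theorem 3.29]{McL}. Therefore $\int wp\,dx=\int(\Delta^NW)p\,dx=0$.

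Now \eqref{eq:quad} with $h=1$ gives
\[
\|\nabla w\|_{L^2}^2=2\int w\,(n-p)\,dx\le2\|\nabla w\|_{L^2}\|n-p\|_{H^{-1}(\Omega)} .
\]
Since $w\in H_0^1(\Omega)$ and $\Delta w=m$, we have $\|\nabla w\|_{L^2}=\|m\|_{H^{-1}(\Omega)}$. This proves \eqref{eq:best}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:ext}, it is enough to show that $m=0$.

In case i), Lemma \ref{lem:exp} gives two matched pairs, with first members $v$ and $v'$, and $v_0=M\ne0$. The combination $v'-(\int q\,dx)v$ equals $R_sJ_sg$ with $g(0)=Mq-(\int q\,dx)F$. This function satisfies
\[
\int g(0)\,dy=0,\qquad \int y\,g(0)\,dy=M\int(y-b)q\,dy\neq0 .
\]
By \eqref{eq:v01}, the combination is divisible by $s$, and the quotient starts with a polynomial of degree exactly one. Lemma \ref{lem:best} with $N=1$ and $p=n|_\Omega$ gives $m=0$.

In case ii), divide the matched pair of Lemma \ref{lem:exp} by $M$. Then $n=1$, and $\nabla v_1=(x-b)/d$ by \eqref{eq:v01}. The Kelvin transform
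\[
h(x)=\frac{Q(x-b)}{|x-b|^{d+2}}
\]
is harmonic near $\Sigma$ and positive on $\Sigma$. It is homogeneous of degree $-d$ in $x-b$, so $nh+\nabla v_1\cdot\nabla h=0$ by Euler's identity. Thus \eqref{eq:quad} reads $\int h|\nabla w|^2\,dx=0$. Hence $w=0$ and $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
We construct the pairs required by Lemma \ref{lem:best}. Let $H_{\alpha\beta}$ be a basis of the real homogeneous harmonic polynomials of degree $\alpha$, orthonormal on the unit sphere. The addition theorem for Bessel functions \cite[Chapter XI]{W} can be written as
\[
J_s(x-y)=\sum_{\alpha,\beta}\gamma_\alpha s^\alpha H_{\alpha\beta}(x)H_{\alpha\beta}(y)\,\iota_\alpha(s|x|^2)\,\iota_\alpha(s|y|^2),
\]
where $\gamma_\alpha\ne0$ and $\iota_\alpha$ is entire with $\iota_\alpha(0)=1$. So the series that Lemma \ref{lem:exp} associates to $(f_i,c)$ has the form
\[
v^{(i)}=R_s\sum_{\alpha,\beta}s^\alpha a^{(i)}_{\alpha\beta}(s)H_{\alpha\beta}(x)\,\iota_\alpha(s|x|^2),\qquad
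a^{(i)}_{\alpha\beta}(0)=\gamma_\alpha\int nf_iH_{\alpha\beta}\,dy,
\]
with scalar power series $a^{(i)}_{\alpha\beta}$.

Fix $0\le j\le N$. Form the matrix of the $a^{(i)}_{\alpha\beta}(s)$, with columns indexed by $i$ and rows by the $(\alpha,\beta)$ with $\alpha<j$. Since the sources have order $N$, this matrix has full row rank at $s=0$. For the same reason, its kernel at $s=0$ contains a vector $\lambda^0\in\R^L$ for which
\[
P_j=\sum_{i,\beta}\lambda^0_i\,a^{(i)}_{j\beta}(0)H_{j\beta}\neq0 .
\]
By the full rank, $\lambda^0$ extends to a power series $\lambda(s)$ in the kernel of the matrix. As $R_0=I$, we get
\[
\sum_i\lambda_i(s)v^{(i)}=s^jP_j+O(s^{j+1}).
\]
This series and $\sum_i\lambda_i(s)\wt v^{(i)}$ form a matched pair. Division by $s^j$ gives a matched pair that starts with $P_j$.

Lemma \ref{lem:best} now proves \eqref{eq:best}. The last assertion follows by taking $p=n|_\Omega$ and applying Lemma \ref{lem:ext}.
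\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We may assume that $\delta$ is small, and by Theorem \ref{thm:many} that $\delta>0$. Put $\eta=\delta^{2\theta}$. All constants below are uniform over the competitors in the theorem. We omit the index $i$ while treating one source at a time.

Outside $\Omega$, the function $Z=\wt U-U$ minimizes $\int(|\nabla Z|^2+s|Z|^2)\,dx$ among functions with the same trace. Comparison with a compactly supported extension of that trace, and Poincar\'e's inequality, give
\[
\|Z\|_{L^2(D)}\le C\|Z\|_{H^{1/2}(\partial\Omega)}\le C\delta\tau^{-2},\qquad 0<\tau\le1 .
\]
By \eqref{eq:series}, $Z=\sum_k\tau^kZ_k$ is holomorphic and bounded in a fixed disc. Its Taylor polynomial of degree $K\geq5$ is therefore $O(\delta r^{-2}+r^{K+1})$ in $L^2(D)$ for $r\le\tau\le2r$ and small $r$. Take $r=\delta^{1/(K+3)}$ and use the equivalence of norms on polynomials of degree $K$. For $K$ large enough, this gives
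\[
\|Z_k\|_{L^2(D)}\le C\delta^{(K-4)/(K+3)}\le C\eta,\qquad 0\le k\le5 .
\]
By the proof of Lemma \ref{lem:exp}, $z_j=\wt v_j-v_j=-4\pi Z_{2j+1}$. Thus $z_0,z_1,z_2$ are $O(\eta)$ in $L^2(D)$, and $z_0$ is a constant.

Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega$. Since $-\Delta Z_0=\wt F-f$, for affine $h$ we have
\[
\int(\wt F-f)h\,dx=-\int_DZ_0\,\Delta(\chi h)\,dx=O(\eta).
\]
So the masses $\wt M_i$ stay away from zero, and the centres $\wt b_1,\wt b_2$ stay bounded and separated.

By \eqref{eq:rec}, $\Delta z_{j+1}=z_j+\wt q\,\wt v_j$ in $B$. Let $\psi$ range over a bounded set of polynomials of degree at most $3$. Then $\Delta^2\psi=0$, and integration by parts gives
\[
\int\wt q\,(\wt v_0\psi+\wt v_1\Delta\psi)\,dx
=\int_B\big(z_1[\Delta,\chi]\psi+z_2[\Delta,\chi]\Delta\psi-z_0\chi\psi\big)\,dx=O(\eta).
\]
Insert \eqref{eq:v01} and divide by $\wt M_i$. With bounded constants $C_i$, we obtain
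\begin{equation}\label{eq:mom}
\int\wt q\,\Big[\psi+\Big(\frac{|x-\wt b_i|^2}6-E_0\wt q+C_i\Big)\Delta\psi\Big]\,dx=O(\eta),\qquad i=1,2 .
\end{equation}

We use \eqref{eq:mom} three times. First, harmonic $\psi$ show that the harmonic moments of $\wt q$ of degree at most $2$ are $O(\eta)$. Second, let $e$ be the unit vector along $\wt b_2-\wt b_1$, take $\psi=(e\cdot x)^3/6$, and subtract the two relations. The term containing $E_0\wt q$ cancels, which leaves $\int\wt q\,(e\cdot x)^2dx=O(\eta)$. Since $3(e\cdot x)^2-|x|^2$ is harmonic, all moments of $\wt q$ of degree at most $2$ are $O(\eta)$. Third, the choice $\psi=|x|^2/6$ now gives $\int\wt q\,E_0\wt q\,dx=O(\eta)$. As $E_0\wt q$ is the Newtonian potential of $\wt q$,
\[
\|\wt q\|_{H^{-1}(\Omega)}^2\le\|\nabla E_0\wt q\|_{L^2(\R^3)}^2=\int\wt q\,E_0\wt q\,dx\le C\delta^{2\theta}.\qedhere
\]
\end{proof}

\end{document}
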